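\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\oR}{\overline{\mathcal{R}}}
\newcommand{\oH}{\overline{H}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mat}{Mat}

\begin{document}

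\title[Racah algebras and centralizers]{Racah algebras and the centralizers of $\mathfrak{su}(2)$ for arbitrary spins}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a presentation of the centralizer of $\mathfrak{su}(2)$ in the tensor product of any number of irreducible representations of arbitrary spins. It is a quotient of the special Racah algebra by minimal polynomials of Casimir elements and of their differences. For three factors, Cramp\'e, Poulain d'Andecy and Vinet conjectured such a presentation starting from the ordinary Racah algebra. We show that their conjecture is false, that one additional relation makes it true for all spins, and we give an arithmetic criterion deciding when this relation is needed. For three spins equal to $s$, the original conjecture holds exactly when $s\in\{\frac12,1,\frac32,2,\frac52,\frac72\}$. We also prove, for generic $q$, the analogous conjecture of Cramp\'e, Vinet and Zaimi for $U_q(\mathfrak{sl}_2)$.
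\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to describe by generators and relations the centralizer of $\mathfrak{su}(2)$ in a tensor product of $N$ finite-dimensional irreducible representations, with no restriction on $N$ or on the spins.

The Racah algebra \cite{GZ} collects the relations between the Casimir operators attached to the different ways of coupling three spins. Cramp\'e, Poulain d'Andecy and Vinet \cite{CPV} showed that it maps onto the centralizer of a three-fold tensor product. They conjectured that the kernel is generated by the minimal polynomials of these operators and of some of their differences. They proved this when one spin is $\frac12$ and when the three spins are all equal to $1$ or all equal to $\frac32$, and they asked for an extension to $N$ factors.

Several advances followed. Cramp\'e, Vinet and Zaimi \cite{CVZ} stated a $q$-analogue of the conjecture and checked it in special cases. Their statement has one more relation, which fixes the Casimir element of the Askey--Wilson algebra. The corresponding quotient of the higher rank Racah algebra, called the special Racah algebra, was identified in \cite{CGPV} with the diagonal centralizer in $U(\mathfrak{sl}_2)^{\otimes N}$. For three equal spins and generic $q$, a presentation using braid generators was obtained in \cite{CPVZ}. For arbitrary $N$, the centralizer is a Jones--Wenzl algebra, whose relations were found in special cases in \cite{FP}, and it is a quotient of a fused Hecke algebra \cite{CP}. Presentations when all spins but one equal $\frac12$ are studied in \cite{PZ}, where it is noted that no presentation was known in general.

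We prove the following.
\begin{itemize}
\item For all $N$ and all spins, the centralizer is the quotient of the special Racah algebra by the minimal polynomials of three families of elements (Theorem \ref{th:main}).
\item For $N=3$, the conjecture of \cite{CPV} becomes true for all spins once the Casimir element of the Racah algebra is fixed (Theorem \ref{th:three}). Without this relation, the conjectured algebra is the product of the centralizer and another algebra, which vanishes exactly when an explicit Diophantine system has only its obvious solutions (Theorem \ref{th:crit}).
\item The conjecture of \cite{CPV} is false as stated. For three spins equal to $s$ it fails for $s=3$ and for every $s\geq4$, and it holds in the six other cases (Theorem \ref{th:equal}).
\item For each triple of spins, the conjecture of \cite{CVZ} holds for all but finitely many $q$, and exceptional values do occur (Theorem \ref{th:q} and Remark \ref{rem:q}).
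\end{itemize}
The idea of fixing the Casimir element comes from \cite{CVZ,CGPV}. The tridiagonal computations of Section \ref{sec:three} go back to Zhedanov \cite{Z91} and are also used in \cite{CVZ,CPVZ}. The parameters in our criterion are, up to shifts, those of the classification of simple modules by Huang and Bockting-Conrad \cite{HB}. In Section \ref{sec:proof} we use the relation between enveloping algebras and projective objects of category $\mathcal O$ in the manner of Bernstein and Gelfand \cite{BG}.

The paper is organized as follows. Section \ref{sec:gen} fixes the notation and states the main theorem, which is proved in Section \ref{sec:proof}. Section \ref{sec:three} treats three arbitrary spins and Section \ref{sec:equal} three equal spins. Section \ref{sec:q} deals with $U_q(\mathfrak{sl}_2)$. Some remaining questions are listed at the end.

\section{Racah algebras and centralizers for $\mathfrak{su}(2)$}\label{sec:gen}

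\subsection{The Lie algebra and its modules}

Let $\g$ be the complexification of $\mathfrak{su}(2)$, with $[s^z,s^\pm]=\pm s^\pm$ and $[s^+,s^-]=2s^z$. Its enveloping algebra $U$ has the Casimir element $\cK=s^-s^++s^z(s^z+1)$. We set
\[c_\nu=\nu(\nu+1)=c_{-\nu-1},\qquad \cJ(j,k)=\{|j-k|,|j-k|+1,\dots,j+k\}.\]
For $j\in\frac12\mathbb N$, let $V_j$ be the irreducible module of dimension $2j+1$, so that $V_j\otimes V_k=\bigoplus_{\ell\in\cJ(j,k)}V_\ell$. Weights are eigenvalues of $s^z$, and a singular vector is a weight vector killed by $s^+$. The Verma module of highest weight $\nu$ is $M(\nu)$. The element $\cK$ acts by $c_\nu$ on a singular vector of weight $\nu$.

We use the following standard facts \cite{Dix,Hum}.
\begin{enumerate}
\item[(F1)] As a module over $\CC[\cK]$ and for the adjoint action, $U\cong\CC[\cK]\otimes\bigoplus_{r\in\mathbb N}V_r$. The algebra $U/(\cK-c_\nu)$ acts faithfully on $M(\nu)$. Its associated graded algebra is $\CC[s^+,s^-,s^z]/(s^-s^++(s^z)^2)$.
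\item[(F2)] The indecomposable projective objects of category $\mathcal O$ with weights in $\frac12\mathbb Z$ are the projective covers $M(\ell)$ of $V_\ell$, for $\ell\geq0$, and the projective covers $P(\ell)$ of the simple modules $M(-\ell-1)$, for $\ell\geq-\frac12$. We have $P(-\frac12)=M(-\frac12)$, and for $\ell\geq0$ the Verma factors of $P(\ell)$ are $M(\ell)$ and $M(-\ell-1)$. Tensoring with $V_k$ preserves projectives, and $M(\nu)\otimes V_k$ has Verma factors $M(\nu+t)$, $t=-k,-k+1,\dots,k$.
\item[(F3)] For $\ell\in\frac12\mathbb N$, the functor $\Hom_\g(M(\ell),-)$ is exact on $\mathcal O$. On a module with a Verma flag, its dimension is the number of factors $M(\ell)$.
\end{enumerate}
All the adjoint actions below are locally finite, hence semisimple. Taking invariants, or singular vectors of a given weight, is therefore exact and commutes with sums of submodules. The projection onto the invariants commutes with multiplication by invariant elements.

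\subsection{Intermediate Casimirs}

Fix $N\geq2$ and spins $j_1,\dots,j_N$, and let
\[V=V_{j_1}\otimes\dots\otimes V_{j_N}=\bigoplus_\ell V_\ell^{\oplus d_\ell},\qquad \cC=\End_\g(V)\cong\prod_\ell\Mat_{d_\ell}(\CC).\]
Let $Z_N$ be the centralizer of the diagonal copy of $\g$ in $U^{\otimes N}$. Since $U^{\otimes N}\to\End(V)$ is onto, so is the map $\phi:Z_N\to\cC$ between the invariants.

For $I\subset[N]=\{1,\dots,N\}$, let $K_I\in Z_N$ be the image of $\cK$ under the diagonal embedding in the factors of $I$. For each $a$ we set
\[L_a=K_{[N]}-K_{[N]\setminus\{a\}},\qquad W_a=\bigotimes_{b\neq a}V_{j_b},\qquad J_a=\sum_{b\neq a}j_b.\]
The element $K_{ab}$ is diagonalizable on $V$, with eigenvalues $c_j$ for $j\in\cJ_{ab}=\cJ(j_a,j_b)$. So is $L_a$, with spectrum
\[\cM_a=\{c_\ell-c_k\ |\ V_k\subset W_a,\ \ell\in\cJ(k,j_a)\}.\]
For such $k$ and $\ell$ we have $k\leq J_a$ and $c_\ell-c_k\geq c_{k-j_a}-c_k=j_a^2-j_a-2kj_a$. Hence
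\begin{equation}\label{eq:min}
m\geq c_{J_a-j_a}-c_{J_a}\qquad\text{for all } m\in\cM_a.
\end{equation}

\subsection{Centralizer and special Racah algebra}

By \cite[Section 5]{CGPV}, $Z_N$ is isomorphic to the special Racah algebra $sR(N)$. This algebra is generated by $P_{aa}=2K_a$ and $P_{ab}=K_{ab}-K_a-K_b$, subject to a finite list of relations written out in \cite[Section 4]{CGPV}. In these generators $L_a=\frac12P_{aa}+\sum_{b\neq a}P_{ab}$. To obtain a presentation of $\cC$, it thus suffices to find generators of the kernel of $\phi$.

\begin{thm}\label{th:main}
For every $N\geq2$ and all spins $j_1,\dots,j_N$, the centralizer $\cC$ is the quotient of $Z_N\cong sR(N)$ by the relations
\begin{align}
&K_a=c_{j_a} &&(1\leq a\leq N),\label{eq:r1}\\
&\prod_{j\in\cJ_{ab}}(K_{ab}-c_j)=0 &&(1\leq a<b\leq N),\label{eq:r2}\\
&\prod_{m\in\cM_a}(L_a-m)=0 &&(1\leq a\leq N).\label{eq:r3}
\end{align}
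The same holds if \eqref{eq:r3} is replaced by $\mu_a(L_a)=0$, where $\mu_a$ is any polynomial whose set of roots is $\cM_a$.
\end{thm}

\section{Quotiented special Racah algebra and $N$-fold tensor products}\label{sec:proof}

Let $U_a=U/(\cK-c_{j_a})$ and let $I_a$ be the kernel of $U_a\to\End(V_{j_a})$. We also write $I_a$ for the ideal it generates in any tensor product containing $U_a$. We shall see that \eqref{eq:r2} removes the invariants of $I_aI_b$, and that \eqref{eq:r3} removes the remaining invariants of $I_a$.

\subsection{Two factors}

In this subsection $\cB=U_1\otimes U_2$ and $K=K_{12}$. For $r\in\mathbb N$, let $H_r\subset\cB$ be the space of singular vectors of weight $r$ for the diagonal adjoint action. It is stable under the left and right multiplications by $K$, denoted $\lambda$ and $\rho$. Fix $j,k\in\cJ_{12}$ and set
\[\oH_r=H_r\big/\big((\lambda-c_j)H_r+(\rho-c_k)H_r\big).\]

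\begin{lem}\label{lem:upper}
The dimension of $\oH_r$ is $0$ if $r<|j-k|$, at most $1$ if $r\leq j+k$, and at most $2$ in all cases.
\end{lem}

\begin{proof}
Put $X=s_1^+$ and $S=s_1^++s_2^+$. The element $S$ commutes with every $H_r$.

By (F1), the substitution $s_a^+=u_a^2$, $s_a^z=u_av_a$, $s_a^-=-v_a^2$ identifies the associated graded algebra of $\cB$ with the polynomials in $u_1,v_1,u_2,v_2$ that are even in each pair $(u_a,v_a)$. By the Clebsch--Gordan rule, the polynomials killed by $s^+$ are the polynomials in $u_1$, $u_2$ and $\delta=u_1v_2-u_2v_1$. The singular vectors of the graded algebra are therefore spanned by the monomials in $u_1^2,u_2^2,\delta^2$ and their products with $u_1u_2\delta$.

We have $[K,X]=2(s_1^+s_2^z-s_1^zs_2^+)$. The symbols of $X$, $S$, $K$ and $[K,X^p]$ are thus $u_1^2$, $u_1^2+u_2^2$, $-\delta^2$ and $2p\,u_1^{2p-2}u_1u_2\delta$. It follows that $H_r$ is spanned by the elements $S^{r-p}X^pK^t$ and $S^{r-p}[K,X^p]K^t$. So $H_0=\CC[K]$, and for $r\geq1$ every $h\in H_r$ can be written
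\begin{equation}\label{eq:span}
h\equiv X^rf(K)+[K,X^r]\,g(K)\pmod{SH_{r-1}}
\end{equation}
with polynomials $f$ and $g$.

Let $\Pi_r(\lambda,\rho)=(\lambda-\rho)^2-2r^2(\lambda+\rho)+r^2(r^2-1)$. For all numbers $\nu,\nu'$,
\begin{equation}\label{eq:Pi}
\Pi_r(c_\nu,c_{\nu'})=\big((\nu-\nu')^2-r^2\big)\big((\nu+\nu'+1)^2-r^2\big).
\end{equation}
We claim that $h=\Pi_r(\lambda,\rho)X^r$ lies in $SH_{r-1}$. Consider the $\cB$-module $M(-j_1-1)\otimes M(-j_2-1)$, with highest weight vector $w$. Both factors are simple. Hence for each $n$ there is a singular vector $w_n=\sum_{i=0}^na_i(s_1^-)^i(s_2^-)^{n-i}w$ with all $a_i\neq0$, of weight $\nu=-j_1-j_2-2-n$. For $n\geq r$, the vector $X^rw_n$ is nonzero and singular of weight $\nu+r$. By \eqref{eq:Pi}, $h$ kills $w_n$, and so does $SH_{r-1}$. Applying \eqref{eq:span} to $w_n$ gives
\[f(c_\nu)+r(2\nu+r+1)\,g(c_\nu)=0\]
for infinitely many $\nu$, hence for all $\nu$. Comparing $\nu$ with $-\nu-1$ gives $f=g=0$, which proves the claim.

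Multiplication by $S$ induces a map $\oH_{r-1}\to\oH_r$. By \eqref{eq:span} its cokernel is spanned by the class of $X^r$. By the claim, this cokernel is zero unless $\Pi_r(c_j,c_k)=0$, that is, unless $r=|j-k|$ or $r=j+k+1$. Finally, $\oH_0$ has dimension $1$ if $j=k$ and is zero otherwise. The lemma follows by induction on $r$.
\end{proof}

\begin{prop}\label{pr:pair}
For all $j,k\in\cJ_{12}$ we have $I_1I_2\subset(K-c_j)\cB+\cB(K-c_k)$.
\end{prop}

\begin{proof}
Both sides are $\g$-submodules of $\cB$, so it suffices to show that $H_r\cap I_1I_2$ maps to zero in $\oH_r$. By Lemma \ref{lem:upper} we may assume $r\geq|j-k|$.

We first construct a nonzero linear form $\psi_1$ on $\oH_r$ that vanishes on $H_r\cap I_1$. Let $H'$ be the space of singular vectors of weight $r$ in $\End(V_{j_1})\otimes U$. By (F1) it is finitely generated over $\CC[K_2]$. It is therefore a finitely generated $\CC[\lambda,\rho,K_2]$-module, and its support in $\CC^3$ is Zariski closed.

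Write $j=j_2+t$ and $k=j_2+t'$, so that $|t|,|t'|\leq j_1$. For all large $n\in j_2+\mathbb N$, both $V_{n+t}$ and $V_{n+t'}$ occur in $V_{j_1}\otimes V_n$. We get an equivariant surjection
\[\End(V_{j_1})\otimes U\longrightarrow\End(V_{j_1}\otimes V_n)\longrightarrow\Hom(V_{n+t'},V_{n+t}),\]
whose target contains $V_r$. Thus $(c_{n+t},c_{n+t'},c_n)$ belongs to the support of $H'$ for infinitely many $n$, hence for all $n$. For $n=j_2$, this says that the quotient of $\oH_r$ by the image of $H_r\cap I_1$ is nonzero. This gives $\psi_1$. In the same way there is a nonzero form $\psi_2$ that vanishes on $H_r\cap I_2$.

If $r\leq j+k$, then $\psi_1$ spans the dual of $\oH_r$ by Lemma \ref{lem:upper}. Suppose $r>j+k$. If $\psi_1$ and $\psi_2$ were proportional, they would vanish on $H_r\cap(I_1+I_2)$. Now $\cB/(I_1+I_2)=\End(V_{j_1}\otimes V_{j_2})$, and the quotient of this space by the images of $\lambda-c_j$ and $\rho-c_k$ is $\Hom(V_k,V_j)$. The latter does not contain $V_r$, so $\psi_1$ would be zero. Hence $\psi_1$ and $\psi_2$ are independent, and they span the dual of $\oH_r$ by Lemma \ref{lem:upper}.

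In both cases the dual of $\oH_r$ is spanned by forms that vanish on $H_r\cap I_1I_2$.
\end{proof}

\subsection{One factor and its complement}

Fix $a$, and write $W=W_a$ and $J=J_a$. Consider the algebra $F=(U_a\otimes\End W)^\g$ and its ideal $\cI=(I_a\otimes\End W)^\g$. We have $F/\cI=\cC$.

\begin{prop}\label{pr:one}
If the set of roots of $\mu_a$ is $\cM_a$, then $\cI=\cI\,\mu_a(L_a)\,\cI$.
\end{prop}

\begin{proof}
Let $M=M(j_a)$ and $T=M\otimes W$. By (F1), $F$ embeds in $\End_\g(T)$, and $\dim F$ is the dimension of the zero weight space of $\End W$. By (F2) and (F3), $\End_\g(T)=\Hom_\g(M,M\otimes\End W)$ has the same dimension. So $F=\End_\g(T)$.

The module $M\otimes V_k$ is projective, and counting its Verma factors gives
\[M\otimes V_k\cong\bigoplus_{\ell\in\cJ(k,j_a)}M(\ell)\ \oplus\bigoplus_{-\frac12\leq\ell<k-j_a}P(\ell),\qquad \ell\in k-j_a+\mathbb Z.\]
Every $V_k$ in $W$ has $k\in J-\mathbb N$, and $V_J$ occurs in $W$. Thus $T=T'\oplus T''$, where $T'=\bigoplus_\ell M(\ell)^{\oplus d_\ell}$ and $T''$ is a sum of modules $P(\ell)$ that all occur in $M\otimes V_J$. For each such $\ell$, let $\varepsilon_\ell\in F$ be a projection of $T$ onto a summand $P(\ell)$ of $M\otimes V_J$.

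Since $P(\ell)$ has no nonzero finite-dimensional quotient, $\varepsilon_\ell$ induces zero on the quotient $V_{j_a}\otimes W$ of $T$. So $\varepsilon_\ell\in\cI$. The ideal generated by the $\varepsilon_\ell$ contains the projection onto $T''$. Its codimension is therefore at most $\dim\End_\g(T')=\sum_\ell d_\ell^2=\dim F/\cI$. Hence the $\varepsilon_\ell$ generate $\cI$.

The operator $L_a$ preserves the image of $\varepsilon_\ell$, where its only eigenvalue is $c_\ell-c_J$. As $-\frac12\leq\ell<J-j_a$, this number is smaller than $c_{J-j_a}-c_J$. By \eqref{eq:min} it is not a root of $\mu_a$. So $\varepsilon_\ell\mu_a(L_a)\varepsilon_\ell$ is invertible in $\varepsilon_\ell F\varepsilon_\ell$, and $\varepsilon_\ell$ belongs to the ideal $\cI\mu_a(L_a)\cI$.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}

The relations hold in $\cC$. Let $\cA=U_1\otimes\dots\otimes U_N$. Projecting onto invariants shows that the quotient of $Z_N$ by \eqref{eq:r1} is $\cA^\g$. The kernel of $\cA\to\End(V)$ is $\sum_aI_a$, so the kernel of $\cA^\g\to\cC$ is $\sum_aI_a^\g$. Let $\mathfrak r$ be the ideal of $\cA^\g$ generated by the left sides of \eqref{eq:r2} and by the $\mu_a(L_a)$. We must show that $I_a^\g\subset\mathfrak r$.

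Let $a\neq b$. By \eqref{eq:r2}, in $\cA^\g/\mathfrak r$ we have $1=\sum_{j\in\cJ_{ab}}e_j$, where the $e_j$ are the spectral idempotents of $K_{ab}$. Let $\xi\in(I_aI_b)^\g$ and $j,k\in\cJ_{ab}$. Proposition \ref{pr:pair} gives
\[\xi=(K_{ab}-c_j)\xi'+\xi''(K_{ab}-c_k)\]
with $\xi',\xi''\in\cA$. After projecting onto invariants, we may take $\xi',\xi''\in\cA^\g$. Then $e_j\xi e_k=0$ in $\cA^\g/\mathfrak r$ for all $j,k$. Hence $(I_aI_b)^\g\subset\mathfrak r$.

The projection $\cA\to U_a\otimes\End W_a$ maps $I_a^\g$ onto $\cI$. Its kernel is $\sum_{b\neq a}I_b$, which meets $I_a$ in $\sum_{b\neq a}I_aI_b$. By Proposition \ref{pr:one},
\[I_a^\g=I_a^\g\,\mu_a(L_a)\,I_a^\g+\sum_{b\neq a}(I_aI_b)^\g\subset\mathfrak r.\]
This proves the theorem.\qed

\section{Quotiented Racah algebra $\oR$ and three-fold tensor products}\label{sec:three}

From now on $N=3$ and the three spins are positive. Let $\cJ_{123}$ be the set of $\ell$ with $d_\ell>0$.

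\subsection{The conjecture and the missing relation}

The Racah algebra $\cR$ is generated by $A$, $B$ and central elements $\alpha_1,\alpha_2,\alpha_3,C$, subject to
\begin{align}
[B,[A,B]]&=-2B^2-2\{A,B\}+2\sigma B+2\beta,\label{eq:R1}\\
[A,[B,A]]&=-2A^2-2\{A,B\}+2\sigma A+2\gamma,\label{eq:R2}
\end{align}
where $\{A,B\}=AB+BA$ and
\[\sigma=\alpha_1+\alpha_2+\alpha_3+C,\qquad\beta=(\alpha_1-C)(\alpha_3-\alpha_2),\qquad\gamma=(\alpha_1-\alpha_2)(\alpha_3-C).\]
We put $D=\sigma-A-B$. There is a homomorphism $\cR\to Z_3$ sending $\alpha_a,A,B,D,C$ to $K_a,K_{12},K_{23},K_{13},K_{123}$ \cite{GZ}.

\begin{definition}[\cite{CPV}]
The algebra $\oR$ is the quotient of $\cR$ by $\alpha_a=c_{j_a}$ and
\begin{gather}
\prod_{j\in\cJ_{12}}(A-c_j)=\prod_{j\in\cJ_{23}}(B-c_j)=\prod_{j\in\cJ_{13}}(D-c_j)=0,\label{eq:q1}\\
\prod_{m\in\cM_3}(C-A-m)=\prod_{m\in\cM_1}(C-B-m)=\prod_{m\in\cM_2}(C-D-m)=0,\label{eq:q2}\\
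\prod_{\ell\in\cJ_{123}}(C-c_\ell)=0.\label{eq:q3}
\end{gather}
\end{definition}

Conjecture 2.1 of \cite{CPV} asserts that the surjection $\oR\to\cC$ is an isomorphism. Permuting the spins gives isomorphic algebras, through maps that fix $C$ and permute $A,B,D$ \cite[Section 2.5]{CPV}.

The Casimir element of $\cR$ is
\begin{equation}\label{eq:omega}
\omega=\tfrac14[A,B]^2-ABA-BAB+\big(\tfrac\sigma2-1\big)\{A,B\}+\beta A+\gamma B-\kappa,
\end{equation}
where $\kappa=(\alpha_1\alpha_3-\alpha_2C)(\alpha_1-\alpha_2+\alpha_3-C)-2(\alpha_1\alpha_3+\alpha_2C)$. It is central and maps to zero in $Z_3$; see \cite{GZ,CGPV}, and \cite[Section 4.1]{Av} at $q=1$ for this form.

Order the words in $A,B$ by length and then lexicographically, with $A<B$. Relations \eqref{eq:R1}, \eqref{eq:R2} and \eqref{eq:omega} express $BBA$, $BAA$ and $BABA$ through smaller words. So $\cR$ is spanned over $\CC[\alpha_1,\alpha_2,\alpha_3,C,\omega]$ by the words
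\begin{equation}\label{eq:words}
A^p(BA)^\epsilon B^r,\qquad p,r\in\mathbb N,\quad\epsilon\in\{0,1\},
\end{equation}
or equally by the $A^p[A,B]^\epsilon B^r$. In $Z_3$, the symbols of $\alpha_1,\alpha_2,\alpha_3,C,A,B$ form a basis of the span of the six scalar products of three vectors. The symbol of $[A,B]$ is a nonzero multiple of their determinant. The polynomial invariants of three vectors form a free module over the polynomial ring in the scalar products, with basis $1$ and the determinant. We thus recover the isomorphism $\cR/(\omega)\cong Z_3$ of \cite{CGPV}, and Theorem \ref{th:main} takes the following form.

\begin{thm}\label{th:three}
For all spins, $\cC\cong\oR/(\omega)$. In this presentation, relation \eqref{eq:q3} may be omitted and the factors in \eqref{eq:q2} may be repeated.
\end{thm}

\subsection{When the additional relation is needed}

For $\ell\in\cJ_{123}$, let $\oR_\ell=\oR/(C-c_\ell)$, so that $\oR=\prod_\ell\oR_\ell$. In $\oR_\ell$ the elements $\sigma,\beta,\gamma,\kappa$ are numbers. For $\{a,b,b'\}=\{1,2,3\}$ set
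\[\cS_{ab}(\ell)=\{j\in\cJ_{ab}\ |\ \ell\in\cJ(j,j_{b'})\}\ \subset\ \cT_{ab}(\ell)=\{j\in\cJ_{ab}\ |\ c_\ell-c_j\in\cM_{b'}\}.\]
For an integer $d\geq1$, let $\Sigma(x,d)=\{x-\frac d2,x-\frac d2+1,\dots,x+\frac d2-1\}$.

\begin{definition}
A tuple $(\ell;d;x,y,z)$ is \emph{admissible} if
\[\Sigma(x,d)\subset\cT_{12}(\ell),\qquad\Sigma(y,d)\subset\cT_{23}(\ell),\qquad\Sigma(z,d)\subset\cT_{13}(\ell),\]
and if, with $C=c_\ell$,
\begin{equation}\label{eq:dio}
\begin{gathered}
x^2+y^2+z^2+\tfrac{d^2}4=\sigma+1,\\
(x^2-z^2)\big(y^2-\tfrac{d^2}4\big)=\beta,\qquad(y^2-z^2)\big(x^2-\tfrac{d^2}4\big)=\gamma.
\end{gathered}
\end{equation}
It is \emph{standard} if the three sets $\Sigma$ are $\cS_{12}(\ell)$, $\cS_{23}(\ell)$ and $\cS_{13}(\ell)$.
\end{definition}

Permuting the spins permutes $x,y,z$ in this definition. We say that a $d$-dimensional $\oR_\ell$-module has \emph{type} $(\ell;d;x,y,z)$ if the eigenvalues of $A$, $B$, $D$ are the $c_j$ with $j$ in $\Sigma(x,d)$, $\Sigma(y,d)$, $\Sigma(z,d)$ respectively. The simple $\cC$-modules have the standard types.

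Let $e_j\in\oR_\ell$ be the spectral idempotent of $A$ for the eigenvalue $c_j$. We have $e_j=0$ for $j\in\cJ_{12}\setminus\cT_{12}(\ell)$, and we set $e_j=0$ for $j\notin\cJ_{12}$. For $j\neq k$, relation \eqref{eq:R2} gives $\Pi_1(c_j,c_k)e_jBe_k=0$. By \eqref{eq:Pi}, $e_jBe_k=0$ whenever $|j-k|>1$. Put
\[b_j=e_jBe_j,\qquad u_j=e_jBe_{j+1}Be_j,\qquad v_j=e_jBe_{j-1}Be_j.\]
Multiplying \eqref{eq:R2}, \eqref{eq:R1} and \eqref{eq:omega} by $e_j$ on both sides gives
\begin{align}
2c_jb_j&=(\sigma c_j-c_j^2+\gamma)e_j,\label{eq:t1}\\
(2j+3)u_j-(2j-1)v_j&=-b_j^2+(\sigma-2c_j)b_j+\beta e_j,\label{eq:t2}\\
\omega e_j+(j+1)(2j+3)u_j+j(2j-1)v_j&=-c_jb_j^2+\big((\sigma-2-c_j)c_j+\gamma\big)b_j+(\beta c_j-\kappa)e_j.\label{eq:t3}
\end{align}
If $j>0$ and $u_j=0$, then \eqref{eq:t1} determines $b_j$, \eqref{eq:t2} determines $(2j-1)v_j$, and \eqref{eq:t3} determines $\omega e_j$. So for each $j>0$ there is a number $\omega_{j,\ell}$ such that
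\begin{equation}\label{eq:top}
\omega e_j=\omega_{j,\ell}\,e_j\quad\text{in every quotient of $\oR_\ell$ in which $e_{j+1}=0$.}
\end{equation}

\begin{lem}\label{lem:simple}
Every finite-dimensional simple $\oR_\ell$-module has an admissible type.
\end{lem}

\begin{proof}
Let $E$ be such a module and $d=\dim E$. Let $p$ be minimal with $e_pE\neq0$. Choose an eigenvector $n_p\in e_pE$ of $b_p$, and set $n_{j+1}=e_{j+1}Bn_j$. Each $b_j$ preserves $\CC n_j$, by the choice of $n_p$ and by \eqref{eq:t1} for $j>p$.

We show by induction that $e_jBn_{j+1}=u_jn_j$ lies in $\CC n_j$. We have $v_pn_p=0$. For $j>p$, the induction hypothesis gives $v_jn_j\in\CC e_jBn_{j-1}=\CC n_j$. In both cases \eqref{eq:t2} gives $u_jn_j\in\CC n_j$.

The $n_j$ therefore span a submodule, which is $E$. So the eigenvalues of $A$ are simple and are indexed by a set $\Sigma(x,d)\subset\cT_{12}(\ell)$. By symmetry, the same holds for $B$ and $D$, with parameters $y$ and $z$.

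Write $\langle\cdot\rangle$ for the trace divided by $d$. The eigenvalues of $B$ are $(y+t)^2-\frac14$ for $t=-\frac{d-1}2,\dots,\frac{d-1}2$. Hence
\[\langle B\rangle=y^2+\tfrac{d^2-4}{12},\qquad\langle B^2\rangle=y^4+\big(\tfrac{d^2}2-1\big)y^2+(\text{a function of }d),\]
and likewise for $A$ and $D$. The relation $A+B+D=\sigma$ gives the first equation in \eqref{eq:dio}. The right side of \eqref{eq:R2} is $\{A,D-B\}+2\gamma$ and has trace zero. So
\[\gamma=\big\langle(\sigma-B-D)(B-D)\big\rangle=(y^2-z^2)\big(\sigma+1-y^2-z^2-\tfrac{d^2}2\big)=(y^2-z^2)\big(x^2-\tfrac{d^2}4\big).\]
The equation for $\beta$ follows in the same way from \eqref{eq:R1}.
\end{proof}

\begin{lem}\label{lem:exist}
Every admissible tuple is the type of an $\oR_\ell$-module.
\end{lem}

\begin{proof}
After permuting the spins we may assume $x\leq y$. Set
\[k_1=z-\tfrac12,\qquad k_2=y-\tfrac12,\qquad k_3=\tfrac{d-1}2,\qquad k=x-\tfrac12.\]
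The number $k_1+k_2-k_3-k=(y-x)+(z-\frac d2)$ is nonnegative. It lies in $(j_2+j_3)-(j_1+j_2)+(j_1+j_3)+\mathbb Z$, so it is an integer. Let
\[E=\Hom_\g\big(M(k),\ M(k_1)\otimes M(k_2)\otimes V_{k_3}\big).\]
The operators $K_{12}$ and $K_{23}$ on $E$ satisfy \eqref{eq:R1} and \eqref{eq:R2} with $(\alpha_1,\alpha_2,\alpha_3,C)$ replaced by $(c_{k_1},c_{k_2},c_{k_3},c_k)$. By \eqref{eq:dio}, this replacement does not change $\sigma$, $\beta$ or $\gamma$. So $E$ is an $\cR$-module on which $\alpha_a=c_{j_a}$, $C=c_\ell$ and $(A,B,D)=(K_{12},K_{23},K_{13})$.

The Verma factors of $M(\nu)\otimes M(\nu')$ are the $M(\nu+\nu'-i)$, $i\in\mathbb N$. Only finitely many have a given Casimir eigenvalue, so (F3) applies. Coupling first the factors $12$, $23$ or $13$, we find that $\dim E=d$. We also find that $K_{12}$, $K_{23}$, $K_{13}$ have the eigenvalues $c_{k+t}$, $c_{k_2+t}$, $c_{k_1+t}$ respectively, for $t=-k_3,\dots,k_3$. The indices run over $\Sigma(x,d)$, $\Sigma(y,d)$, $\Sigma(z,d)$. They are nonnegative, so each operator has $d$ distinct eigenvalues and is diagonalizable. Relations \eqref{eq:q1}--\eqref{eq:q3} now follow from admissibility.
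\end{proof}

\begin{thm}\label{th:crit}
The algebra $\oR$ is finite-dimensional, and $\oR\cong\cC\times\cX$, where $\cX$ is the ideal generated by $\omega$. Conjecture 2.1 of \cite{CPV} holds for $(j_1,j_2,j_3)$ if and only if every admissible tuple is standard.
\end{thm}

\begin{proof}
By \eqref{eq:words} and \eqref{eq:q1}, $\oR_\ell$ is a finitely generated $\CC[\omega]$-module. Suppose $\omega$ were transcendental. Then $\oR_\ell/(\omega-t)$ would be nonzero and finite-dimensional for every $t\in\CC$, so $\omega$ would take every value on finite-dimensional simple modules. On such a module, let $c_j$ be the largest eigenvalue of $A$. If $j>0$, then $\omega=\omega_{j,\ell}$ by \eqref{eq:top}. If $j=0$, then $A=0$, and the module is one-dimensional with finitely many possible values of $B$. So $\omega$ takes finitely many values, a contradiction. Hence $\oR$ is finite-dimensional.

Write $\oR_\ell=\cC_\ell\times\cX_\ell$, with $\omega$ nilpotent in $\cC_\ell$ and invertible in $\cX_\ell$. By Theorem \ref{th:three}, $\cC_\ell/(\omega)=\Mat_{d_\ell}(\CC)$. Let $j=\max\cS_{12}(\ell)=\min(j_1+j_2,\ell+j_3)$, which is positive. In $\cC_\ell$, the idempotent $e_{j+1}$ lies in the nilpotent ideal $(\omega)$, so it is zero, while $e_j\neq0$. By \eqref{eq:top} and the nilpotency of $\omega$, we get $\omega_{j,\ell}=0$ and $\omega e_j=0$ in $\cC_\ell$. The ideal generated by $e_j$ is the whole algebra modulo a nilpotent ideal, so it is $\cC_\ell$. Therefore $\omega=0$ in $\cC_\ell$. This proves the decomposition, with $\cX=\prod_\ell\cX_\ell$.

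If $\cX_\ell\neq0$, it has a simple module, whose type is admissible by Lemma \ref{lem:simple}. If this type were standard, \eqref{eq:top} would give $\omega=\omega_{j,\ell}=0$ on the module, which is impossible.

Conversely, suppose $\cX=0$ and take an admissible tuple. Lemma \ref{lem:exist} gives a module of this type over $\oR_\ell=\Mat_{d_\ell}(\CC)$. Since $A$ has simple eigenvalues on it, it is the simple module, and the tuple is standard.
\end{proof}

\section{Quotiented Racah algebra for three equal spins}\label{sec:equal}

Let $j_1=j_2=j_3=s$ and $n=2s+1$. Then $\beta=\gamma=0$, so \eqref{eq:R1} and \eqref{eq:R2} depend only on $\sigma=3c_s+C$. Different pairs $(s,\ell)$ can give the same $\sigma$, and this produces counterexamples.

\subsection{Two counterexamples}

For $s=4$, the values $A=B=C=30$ give $D=30$ and satisfy all the relations of $\oR$. But the block $C=30$ of the centralizer is $\Mat_8(\CC)$, which has no one-dimensional module.

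For $s=3$, take $C=12$, so that $\sigma=48$, and
\[A=\begin{pmatrix}12&0\\0&20\end{pmatrix},\qquad B=\begin{pmatrix}18&12\\1&14\end{pmatrix},\qquad D=\begin{pmatrix}18&-12\\-1&14\end{pmatrix}.\]
These matrices satisfy \eqref{eq:R1} and \eqref{eq:R2}. Each has the eigenvalues $c_3$ and $c_4$, and $3,4\in\cS_{ab}(3)$. So they define an $\oR$-module. But the block $C=12$ of the centralizer is $\Mat_7(\CC)$.

\subsection{The complete list}

All three sets $\cS_{ab}(\ell)$ equal $\{p_\ell,p_\ell+1,\dots,p'_\ell-1\}$, where
\begin{equation}\label{eq:pairs}
(p_\ell,p'_\ell)=\begin{cases}(r,n)&\text{if }\ell=s+r,\quad 0\leq r<n,\\(r,n-r)&\text{if }\ell=s-r,\quad 0\leq r<n/2.\end{cases}
\end{equation}
Let $Q(p,p')=p^2+pp'+p'^2$.

\begin{lem}\label{lem:equal}
A nonstandard admissible tuple yields integers $1\leq p<p'\leq n$ with $(p,p')\neq(p_\ell,p'_\ell)$ and $Q(p,p')=Q(p_\ell,p'_\ell)$. Conversely, integers $p_\ell<p<p'<p'_\ell$ with $Q(p,p')=Q(p_\ell,p'_\ell)$ yield a nonstandard admissible tuple.
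\end{lem}

\begin{proof}
Since $\beta=\gamma=0$, the last two equations of \eqref{eq:dio} say that three of the four positive numbers $x,y,z,\frac d2$ are equal.

Suppose first that two of $x,y,z$ equal $\frac d2$, say $y=z=\frac d2$ and $x=p+\frac d2$ with $p\in\mathbb N$. The first equation of \eqref{eq:dio} reads $p^2+pd+d^2=c_\ell+3c_s+1$. The largest element $j=p+d-1$ of $\Sigma(x,d)$ then satisfies
\[c_j-c_\ell=3c_s+(p-1)(d-1).\]
By \eqref{eq:min}, $c_j-c_\ell\leq c_{2s}-c_s=3c_s-2s$. This forces $p=0$ and $d\geq n$. Hence $d=n$ and $c_\ell=n^2-1-3c_s=c_s$, and the tuple is standard.

So a nonstandard tuple has $x=y=z>\frac d2$. For $x=y=z$, put $p=x-\frac d2$ and $p'=x+\frac d2$. Then \eqref{eq:dio} reduces to $Q(p,p')=\sigma+1$. The standard tuple is admissible by Lemma \ref{lem:simple}, so $\sigma+1=Q(p_\ell,p'_\ell)$. This proves the first statement. The second follows because $\cS_{ab}(\ell)\subset\cT_{ab}(\ell)$.
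\end{proof}

\begin{thm}\label{th:equal}
For $j_1=j_2=j_3=s>0$, Conjecture 2.1 of \cite{CPV} holds if and only if $s\in\{\frac12,1,\frac32,2,\frac52,\frac72\}$.
\end{thm}

\begin{proof}
We apply Theorem \ref{th:crit} and Lemma \ref{lem:equal}. The values of $Q(p,p')$ for $0\leq p<p'\leq8$ are
\[\begin{array}{c|cccccccc}
p'\backslash p&0&1&2&3&4&5&6&7\\\hline
1&1\\
2&4&7\\
3&9&13&19\\
4&16&21&28&37\\
5&25&31&39&49&61\\
6&36&43&52&63&76&91\\
7&49&57&67&79&93&109&127\\
8&64&73&84&97&112&129&148&169
\end{array}\]
The only coincidence is $Q(0,7)=Q(3,5)$. So the conjecture holds for $n\leq6$. For $n=8$, a nonstandard tuple would require $(p,p')=(3,5)$ and $(p_\ell,p'_\ell)=(0,7)$. The pair $(0,7)$ does not appear in \eqref{eq:pairs} for $n=8$, so the conjecture holds in this case too.

The conjecture fails for $n=7$ because $Q(0,7)=Q(3,5)$. It fails for $n=9,10$ because $Q(1,9)=Q(5,6)$, and for $n=11,12$ because $Q(1,11)=Q(4,9)$.

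Let $n\geq13$. Choose $r\in\{0,\dots,6\}$ with $r\equiv4n\pmod 7$, and set
\[p=\frac{3n+8r}7,\qquad p'=\frac{5n-3r}7.\]
These are integers with $Q(p,p')=Q(r,n)$. Both lie strictly between $r$ and $n$, since $2r<n$. If $p\neq p'$, we put them in increasing order and the conjecture fails. If $p=p'$, then $2n=11r$, so $n=22$ or $n=33$. In these two cases we use $Q(2,22)=Q(8,18)$ and $Q(3,33)=Q(12,27)$.
\end{proof}

\section{Quotiented Askey--Wilson algebra and centralizers of $U_q(\mathfrak{sl}_2)$}\label{sec:q}

Let $q\in\CC^*$ not be a root of unity. Set $\chi_j=q^{2j+1}+q^{-2j-1}$ and $[X,Y]_q=qXY-q^{-1}YX$. The algebra $\overline{AW}$ of \cite[Definition 4.1]{CVZ} is generated by $A,B,D$ and a central element $C$. With
\[\mathfrak a=\chi_{j_1}\chi_{j_2}+\chi_{j_3}C,\qquad\mathfrak b=\chi_{j_2}\chi_{j_3}+\chi_{j_1}C,\qquad\mathfrak c=\chi_{j_1}\chi_{j_3}+\chi_{j_2}C,\]
its first relations are
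\begin{equation}\label{eq:aw}
A+\frac{[B,D]_q}{q^2-q^{-2}}=\frac{\mathfrak a}{\chi_0},\qquad B+\frac{[D,A]_q}{q^2-q^{-2}}=\frac{\mathfrak b}{\chi_0},\qquad D+\frac{[A,B]_q}{q^2-q^{-2}}=\frac{\mathfrak c}{\chi_0},
\end{equation}
\begin{multline}\label{eq:saw}
q\mathfrak aA+q^{-1}\mathfrak bB+q\mathfrak cD-q^2A^2-q^{-2}B^2-q^2D^2-qABD\\
=\chi_{j_1}^2+\chi_{j_2}^2+\chi_{j_3}^2+C^2+\chi_{j_1}\chi_{j_2}\chi_{j_3}C-\chi_0^2.
\end{multline}
The other relations are \eqref{eq:q1}--\eqref{eq:q3} with every $c_j$ replaced by $\chi_j$, including in the sets $\cM_a$. Those involving $D$ are also imposed on $D'=\mathfrak c/\chi_0-[B,A]_q/(q^2-q^{-2})$.

By \cite[Proposition 4.2]{CVZ}, $\overline{AW}$ maps onto the centralizer of $U_q(\mathfrak{sl}_2)$ in the product of the representations of spins $j_1,j_2,j_3$, which has dimension $\sum_\ell d_\ell^2$. Conjecture 4.1 of \cite{CVZ} asserts that this map is an isomorphism.

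\begin{thm}\label{th:q}
For each triple of positive spins, Conjecture 4.1 of \cite{CVZ} holds for all $q$, not a root of unity, outside a finite set of algebraic numbers.
\end{thm}

\begin{proof}
It suffices to bound by $d_\ell^2$ the dimension of the block $\overline{AW}_\ell$ where $C=\chi_\ell$. Substitute $Y=(q-q^{-1})^2\tilde Y+\chi_0$ for $Y=A,B,D,\chi_j$. Then $\tilde\chi_j$ lies in the local ring $\Lambda=\mathbb Q[q]_{(q-1)}$ and equals $c_j$ at $q=1$.

The effect of this substitution on \eqref{eq:aw} and \eqref{eq:saw} is written out in \cite[Remark 2.1]{CVZ} and \cite[Section 4.1]{Av}. We use the following features of these formulas.
\begin{itemize}
\item $\tilde D$ is a polynomial in $\tilde A,\tilde B$ over $\Lambda$, which reduces to $\sigma-A-B$ at $q=1$.
\item The remaining relations are three relations in $\tilde A,\tilde B$ over $\Lambda$, which reduce at $q=1$ to \eqref{eq:R1}, \eqref{eq:R2} and $\omega=0$. Their largest words are $\tilde B\tilde B\tilde A$, $\tilde B\tilde A\tilde A$ and $\tilde B\tilde A\tilde B\tilde A$, with coefficients invertible in $\Lambda$.
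\end{itemize}
Let $\mathcal Q$ be the $\Lambda$-algebra generated by $\tilde A,\tilde B$, subject to these three relations and to the analogues of \eqref{eq:q1} and \eqref{eq:q2} with $\tilde\chi_j$ in place of $c_j$ and $\tilde\chi_\ell$ in place of $C$. In \eqref{eq:q2} we take one factor for each pair of spins occurring in the definition of $\cM_a$, so that factors may be repeated.

As in \eqref{eq:words}, $\mathcal Q$ is spanned by the words $\tilde A^p(\tilde B\tilde A)^\epsilon\tilde B^r$, and \eqref{eq:q1} bounds $p$ and $r$. So $\mathcal Q$ is a finitely generated $\Lambda$-module. By Theorem \ref{th:three}, the complexification of $\mathcal Q/(q-1)\mathcal Q$ is $\Mat_{d_\ell}(\CC)$. By Nakayama's lemma, $\mathcal Q$ is spanned over $\Lambda$ by $d_\ell^2$ words.

This spanning property amounts to finitely many identities, which place $1$ and the products of these words by $\tilde A$ and $\tilde B$ in their span. Deriving them from the defining relations involves finitely many rational functions of $q$ with rational coefficients. Away from the poles of these functions, the same identities hold in $\overline{AW}_\ell$. Hence $\dim\overline{AW}_\ell\leq d_\ell^2$.
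\end{proof}

\begin{rem}\label{rem:q}
The exceptional set can be nonempty. Take $j_1=j_2=j_3=1$ and $t=q^2+q^{-2}$, so that $\chi_0^2=t+2$, $\chi_1=(t-1)\chi_0$ and $\chi_2=(t^2-t-1)\chi_0$. Consider the values
\[A=\chi_2,\qquad B=D=D'=C=\chi_0.\]
Relations \eqref{eq:aw} reduce to the identity $\chi_0(\chi_0+\chi_2)=\chi_1(\chi_0+\chi_1)$. Both sides of \eqref{eq:saw} equal $(t+2)(t-1)(t^3-1)$. Moreover $C-B=C-D=\chi_1-\chi_1$, and for $t=-\frac12$ we have $C-A=\chi_2-\chi_1$. So all relations of $\overline{AW}$ hold when $t=-\frac12$. Such a $q$ is not a root of unity, since $t$ is not an algebraic integer. In the centralizer, however, $C=\chi_0$ forces $A=\chi_1$. The conjecture thus fails for this $q$, and the spin $1$ case of \cite{CVZ} must be read for generic $q$.
\end{rem}

\section{Conclusion and perspectives}

We have obtained a presentation of the centralizer of $\mathfrak{su}(2)$ in every tensor product of finite-dimensional irreducible representations. The relations added to the special Racah algebra are of the kind proposed in \cite{CPV}. For three factors, the relation $\omega=0$ is the only one missing from that proposal.

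Three questions are not answered here. First, for unequal spins, Theorem \ref{th:crit} reduces the original conjecture to a finite arithmetic test, but we have no closed description of the triples that pass it. Second, we have not determined the exceptional values of $q$ in Theorem \ref{th:q}. Third, the $q$-analogue of Theorem \ref{th:main} for $N\geq4$ remains to be proved. A natural approach would be to establish Propositions \ref{pr:pair} and \ref{pr:one} directly for $U_q(\mathfrak{sl}_2)$.

\end{document}
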